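# Brownian Bridge without Time Step Error for Coherent State Path Integral Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Brownian bridge and swap move that samples the thermal state of the Lennard-Jones Bose fluid, in two or three dimensions, with no time step error. Each link of a path carries a binary tree of coherent state ghosts, of which a move reads only finitely many. We prove that the Markov chain is reversible and ergodic for the exact quantum distribution. The expected cost of a move is bounded independently of the number of particles and down to zero temperature. The acceptance ratio can be brought arbitrarily close to that of the ideal continuous time Metropolis algorithm. We also show that Fantoni's coherent state path integral describes particles with a renormalized mass.

**Keywords:** Coherent States; Path Integral; Quantum Monte Carlo; Brownian Bridge; Time Step Error; Helium

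## I. Introduction

Fantoni [1] introduced a Coherent States Path Integral Monte Carlo (CSPIMC), in which every link of a path carries two auxiliary phase space points called ghosts. In Ref. [2] he added a Brownian bridge move to sample permutations. He compared the result with the plane waves method (PWPIMC) [3] for two dimensional helium, after tuning the stiffness of the coherent states and fitting a factor $\mu$ in the kinetic energy.

Both methods have a time step error. For 16 bosons at 1 K, the PWPIMC energy in Ref. [2] changes from $-37.7$ K to $-7.1$ K when the time step goes from $0.025$ to $0.004\ \mathrm K^{-1}$. The worm algorithm [4] makes the cost of a move independent of the system size, and higher order actions [5–7] reduce the error. These methods, including recent ones [8], still require the time step to go to zero. The cost of a bridge of fixed duration therefore diverges as the bias is removed.

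Algorithms with no time step error are known for lattice models [9] and for ground states [10]. They are also known for diffusion processes, under regularity conditions on the coefficients [11–13]. We know of none for a continuum Bose fluid at finite temperature with a singular repulsive core.

Here we give one, and prove in Theorem 1 that a move has bounded expected cost, uniformly in the number of particles and at arbitrarily low temperature. No parameter is fitted, and no choice of parameters introduces a bias.

Several ingredients come from elsewhere:

- Drawing a path only where a decision needs it is due to Beskos and Roberts [11].
- Almost sure enclosures of Brownian paths are developed in Ref. [14].
- Generating a tree of random variables from its extreme value downwards is the device of A\* sampling [15].
- Our Poisson acceptance test is a continuous time form of the test of Zhang, Cooper and De Sa [16].
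- Limiting the cost by a symmetric early rejection appears in Ref. [17].

The test of Ref. [16] needs a bound on the energy difference, and a Lennard-Jones fluid has none. Our main work is to certify such a bound locally, without breaking detailed balance, and to prove that the certificate rarely fails in an arbitrarily large system. All results are analytic, and we report no simulations.

## II. Physics model

We consider $N\ge2$ bosons of mass $m$ in a periodic cube $\Lambda$ of side $L$, in dimension $d=2$ or $3$, at density $\varrho=N/L^d$. We set $\hbar=k_B=1$. The Hamiltonian is the form sum
$$
\hat H=\hat T+V,\qquad \hat T=\sum_\alpha\frac{\hat p_\alpha^2}{2m},\qquad V=\sum_{\alpha<\alpha'}v(|q_\alpha-q_{\alpha'}|),
$$
with minimum image distances. The unit of length is the cutoff radius, so that
$$
v(r)=4\varepsilon\left[(\sigma/r)^{12}-(\sigma/r)^6\right]-v_0\quad(r\le1),\qquad v(r)=0\quad(r>1),\tag{2.1}
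$$
with $\sigma<1$. We treat the *truncated* potential, $v_0=0$, and the *shifted* potential, where $v_0$ makes $v$ continuous. We assume $L\ge2$. The helium system of Ref. [2] has the truncated potential and $L\approx2.8$.

Write $\beta=M\tau$ with $M\ge2$, and $\gamma^2=\tau/m$. The interval between two consecutive timeslices is a *slab*. A move will span $s$ slabs, with $2\le s\le M$. We never let $\tau\to0$.

The positive constants $c,C$ may change from line to line. They depend only on $d,m,v,\varrho,\tau,s$, and **not on $N$ or $M$**.

Divide $\Lambda$ into equal cubic *cells* of side in $[2,4)$, and let $n_c$ be the number of particles in cell $c$. Let $V_+$ be $V$ with $v$ replaced by $v_+=\max(v,0)$. Let $Z(\beta)$ be the trace of $e^{-\beta\hat H}$ over symmetric states.

**Lemma 1.** For all particle positions,
$$
V-\tfrac12V_+\ge-CN,\qquad \sum_cn_c^2\le C(N+V_+).\tag{2.2}
$$
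For all $\beta\ge2\tau$,
$$
Z(\beta-\tau)/Z(\beta)\le e^{CN},\qquad \langle\hat T\rangle\le CN.\tag{2.3}
$$

*Proof.* The first part is the usual superstability argument [18]. Cut the cells into small cubes of side $h$, with occupations $\nu_j$. With constants independent of $h$,
$$
V_+\ge ch^{-12}\sum_j\nu_j(\nu_j-1),\qquad V_+-V\le Ch^{-d}\sum_j\nu_j^2 .
$$
Since $d<12$, fixing $h$ small gives (2.2).

As $\ln Z$ is convex in $\beta$, the ratio in (2.3) is at most $Z(\tau)/Z(2\tau)$. By (2.2), and by comparison with the free Bose gas at fugacity $1/2$,
$$
Z(\tau)\le e^{CN}2^N\prod_p\left(1-\tfrac12e^{-\tau p^2/2m}\right)^{-1}\le e^{CN}\exp\sum_pe^{-\tau p^2/2m}\le e^{CN}.
$$
For a trial state, take a cubic grid of spacing $L/\lceil N^{1/d}\rceil$. Put each particle in the Dirichlet ground state of a cube of half that side, centered on its own grid point, and symmetrize. The energy is at most $CN$, so $Z(2\tau)\ge e^{-CN}$.

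Convexity also gives $\tau\langle\hat H\rangle\le\ln[Z(\beta-\tau)/Z(\beta)]$. Finally $\hat T\le\hat H+CN$ by (2.2). ∎

## III. The short time density matrix for CSPIMC

### A. Two ghosts per link

The coherent states of stiffness $\xi$ are
$$
\langle q|\mathcal Q,\mathcal P\rangle=(2\xi/\pi)^{d/4}e^{-\xi(q-\mathcal Q)^2+i\mathcal P\cdot(q-\mathcal Q)} .
$$
The factor $G$ in Ref. [2] is the overlap of two such states. The one particle kinetic kernel $\zeta$ used there is therefore the kernel of $\hat B^2$, where
$$
\hat B=\int\frac{d\mathcal Q\,d\mathcal P}{(2\pi)^d}\,e^{-\tau\mathcal P^2/4m}\,|\mathcal Q,\mathcal P\rangle\langle\mathcal Q,\mathcal P| .
$$

**Proposition 1.** With $\varphi=\xi\tau/m$,
$$
\hat B^2=(1+\varphi/2)^{-d}e^{-\tau\hat p^2/2m^*},\qquad m^*=m(1+\varphi/2).\tag{3.1}
$$

*Proof.* In $\langle q|\hat B|q'\rangle$, the $\mathcal Q$ integral gives $e^{-\xi(q-q')^2/2}$. The $\mathcal P$ integral gives $(m/\pi\tau)^{d/2}e^{-m(q-q')^2/\tau}$. Their product is $(1+\varphi/2)^{-d/2}$ times the free kernel of mass $m^*$ at time $\tau/2$. ∎

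For every $M$, the CSPIMC integral is thus a constant times the primitive PWPIMC integral for mass $m^*$. At the value $\varphi=0.7$ of Ref. [2] this mass is $1.35\,m$, and letting $\tau\to0$ at fixed $\varphi$ does not change it. This statement concerns the complex integral as written, not the output of any particular code. Correcting the mass would still leave the time step error, so we use the coherent states differently.

### B. A tree of ghosts per link

The same $\mathcal Q$ integral gives an exact and positive resolution of the free density matrix:
$$
e^{-t\hat p^2/2m}=\left(\frac m{2\pi t}\right)^{d/2}\int d\mathcal Q\,|\mathcal Q,0\rangle\langle\mathcal Q,0|,\qquad \xi=m/t.\tag{3.2}
$$
Given the end points, the ghost $\mathcal Q$ is Gaussian about their midpoint, with variance $t/4m$ per coordinate. Each factor $\langle q|\mathcal Q,0\rangle$ is proportional to a free kernel at time $t/2$, so (3.2) can be applied to it again.

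Iterating gives one ghost for each dyadic interval $I\subset[0,1]$. If $I$ has length $2^{-n}$, we say its level is $n(I)=n$; the corresponding stiffness is $2^nm/\tau$. This is Lévy's construction of the Brownian bridge. A *link* with starting point $x$ and displacement $D\in\mathbb R^d$ is the path
$$
q(u)=x+uD+y(u),\qquad y(u)=\gamma\sum_I2^{-n(I)/2-1}\chi_I\,h_I(u),\qquad0\le u\le1.\tag{3.3}
$$
Here $h_I$ is the tent function of height one on $I$, and the $\chi_I$ are independent standard Gaussian vectors.

Keeping only the levels below $n$ gives the polygon $q^{(n)}$, which agrees with $q$ at the multiples of $2^{-n}$. Evaluating $q^{(n)}$ at one point requires $n$ ghosts.

We need to bound all the ghosts of a link without generating them. Use the Box–Muller form
$$
\chi_{I,i}=\sqrt{-2\ln(1-e^{-E_{I,i}})}\,\cos\vartheta_{I,i},\qquad i=1,\dots,d,
$$
with independent unit exponentials $E_{I,i}$ and uniform angles $\vartheta_{I,i}$. Define
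$$
Y_I=\inf_{J\subset I,\ i}4^{\,n(J)-n(I)}E_{J,i},\qquad A=1+\ln\left(1+\frac1{Y_{[0,1]}}\right)+\frac{|D|^2}{\gamma^2}.\tag{3.4}
$$
We call $A$ the *roughness* of the link.

The variable $Y_I$ is exponential with rate $d\sum_{j\ge0}2^j4^{-j}=2d$. If $I',I''$ are the two halves of $I$, then
$$
Y_I=\min(E_{I,1},\dots,E_{I,d},4Y_{I'},4Y_{I''}).
$$
This is a minimum of independent exponentials with rates $1,\dots,1,d/2,d/2$. Given $Y_I$, one of them, chosen with probability proportional to its rate, equals $Y_I$. Each of the others is $Y_I$ plus an independent exponential of its own rate. Given $Y_{I'}$ and $Y_{I''}$, the two subtrees are independent of each other and of the rest.

The tree can therefore be generated exactly from the root downwards, at constant cost per ghost. The roughness is known as soon as $D$ and $Y_{[0,1]}$ are drawn.

For the analysis we use one more quantity. Put $u_0=0$, and let $u_{j+1}$ be the first time after $u_j$ at which $|q(u)-q(u_j)|=1$. Let $K$ be the number of $u_j$ in $[0,1]$. The link lies in $K$ balls of unit radius.

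**Lemma 2.** Let
$$
\omega_n(A)=17\gamma\,2^{-n/2}\sqrt{d(A+n)}\le21\gamma\sqrt{dA}\,2^{-n/4}.\tag{3.5}
$$

(a) Both $\sup|q-q^{(n)}|$ and the diameter of the link on any interval of level $n$ are at most $\omega_n(A)$.

(b) If two links of one slab, both of roughness at most $A$, come within a distance $\delta\le c$, then $\int v_+\,dt\ge c\,\delta^{-8}A^{-2}$ for this pair.

(c) If $D$ is centered Gaussian with variance $\gamma^2$ per coordinate, then $\mathbb E\,e^{\theta(A+K^2)}<\infty$ for some $\theta\in(0,1/2]$.

*Proof.* (a) Write $Y=Y_{[0,1]}$. At level $j$ we have $E_{I,i}\ge4^{-j}Y$. Since $(1-e^{-E})^{-1}\le1+1/E$,
$$
|\chi_I|^2\le2d\ln(1+4^j/Y)\le3d(A+j).
$$
Put $\lambda_n=\gamma2^{-n/2}\sqrt{d(A+n)}$. Summing the levels $j\ge n$ gives
$$
\sup|q-q^{(n)}|\le\tfrac{\sqrt3}2\lambda_n\sum_{i\ge0}2^{-i/2}\sqrt{1+i}\le5.5\,\lambda_n .
$$
The increment of $q^{(n)}$ across an interval of level $n$ is at most
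$$
2^{-n}|D|+\gamma2^{-n}\sqrt{3d(A+n)}\sum_{j<n}2^{j/2}\le5.2\,\lambda_n .
$$
The diameter is thus at most $16.2\,\lambda_n$. The inequality in (3.5) follows from $A+n\le\frac32A\,2^{n/2}$.

(b) Take the least $n$ with $\omega_n(A)\le\delta$. Then $2^{-n}\ge c\delta^4/A^2$. On an interval of level $n$ the distance stays below $3\delta$, so $v\ge c\delta^{-12}$ there.

(c) We have $\mathbb P(\ln(1+1/Y)>x)\le2d/(e^x-1)$, so $A$ has an exponential moment. The path is now a Brownian motion, and the differences $u_{j+1}-u_j$ are independent copies of $u_1$. Comparison with the exit times of the coordinates gives $\mathbb E\,e^{-xu_1}\le2d\,e^{-c\sqrt x}$. Hence
$$
\mathbb P(K>k)\le e^x(2d)^ke^{-ck\sqrt x}.
$$
Taking $x=c^2k^2/4$ gives a Gaussian tail for $K$. The Cauchy–Schwarz inequality completes the proof. ∎

### C. The exact path measure

A configuration $X$ consists of the following data, with $k$ taken modulo $M$:

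- beads $q_{\alpha,k}\in\Lambda$ on each timeslice $k$;
- a permutation $P_k$ for each slab;
- a link (3.3) from $q_{\alpha,k}$ to $q_{P_k\alpha,k+1}$ for each $\alpha$ and $k$, whose displacement $D$ equals the difference of these beads modulo $L\mathbb Z^d$.

Let $g_t$ be the centered Gaussian density with variance $t/m$ per coordinate. The free measure $\pi_0$ integrates over the beads, sums over permutations and displacements with weight $\prod g_\tau(D)$, and gives each link an independent ghost tree. The Feynman–Kac formula [19] states that
$$
Z(\beta)=N!^{-M}\int e^{-S(X)}\,\pi_0(dX),\qquad S(X)=\int_0^\beta V(X,t)\,dt.\tag{3.6}
$$

Our target is the probability measure $\pi\propto e^{-S}\pi_0$. Under $\pi$, the positions at any time are distributed according to the exact diagonal density matrix. Brownian bridges do not hit points in $d\ge2$. Hence $S$ is almost surely finite, and $\pi$ and $\pi_0$ have the same null sets.

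## IV. The bridge move

### A. Cell lists

For a link of roughness $A$, take the least $n$ with $\omega_n(A)\le1$. The link *covers* every cell that contains a vertex of $q^{(n)}$, and every cell touching such a cell. Each point of the link is within distance 1 of a vertex, and cells have side at least 2. Therefore
$$
\text{a link that passes within distance 1 of a point covers the cell of that point.}\tag{4.1}
$$
A link covers at most $CK$ cells, and they can be listed in $CA^2$ operations.

For each slab and cell we store the list of covering links and its length. For each timeslice and cell we store the list of beads.

### B. The proposal

Choose a timeslice $k$ and a bead $\alpha$ on it, uniformly. With probability $1/2$ set $\alpha'=\alpha$. Otherwise choose $\alpha'$ uniformly among the beads of timeslice $k$ that lie in the cell of $\alpha$ or in a cell touching it.

Follow the links from $\alpha$ and $\alpha'$ through $s$ slabs. This gives one or two *strands*, of duration $\Theta=s\tau$. If there are two, exchange their final beads.

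Write the total displacement $\Delta$ of an old strand as the minimum image vector between its ends plus $Lw$, with $w\in\mathbb Z^d$. For each new strand draw $w'$ from $p(w')\propto e^{-L|w'|_1}$, which fixes its displacement $\Delta'$.

Draw the interior beads by the usual bridge recursion. Relative to the starting bead, $x_0=0$ and
$$
x_l=x_{l-1}+\frac{\Delta'-x_{l-1}}{s-l+1}+\gamma\sqrt{\frac{s-l}{s-l+1}}\;G_l,\qquad l=1,\dots,s,
$$
with independent standard Gaussian vectors $G_l$. Give each new link a fresh ghost tree, drawing only its $Y_{[0,1]}$.

This defines the proposal $X'$ and its kernel $\mathcal T(X,dX')$. The selected $(k,\alpha,\alpha')$ is understood to be part of the proposal. Put
$$
W(t)=V(X',t)-V(X,t),\qquad R=\prod_{\rm strands}\frac{g_\Theta(\Delta')\,p(w)}{g_\Theta(\Delta)\,p(w')},\qquad r=R\,e^{-\int W\,dt}.
$$
The selection depends only on beads that do not move. Given its displacement, a strand is a Brownian bridge under both $\pi_0$ and $\mathcal T$. Hence
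$$
r(X,X')\,\pi(dX)\mathcal T(X,dX')=\pi(dX')\mathcal T(X',dX).\tag{4.2}
$$

The *ideal* Metropolis algorithm accepts with probability $a_\infty=\min(1,r)$. It cannot be run directly, because $\int W\,dt$ depends on infinitely many ghosts.

### C. The budget

Fix an integer $b_0\ge2$. At each move draw a *budget* $b=jb_0$, with probability $2^{-j}$ for $j=1,2,\dots$. Let $n_b$ be the least $n$ with $\omega_n(b)\le1/b$, so that $2^{n_b}\le Cb^6$. A link is *$b$-regular* if:

1. its roughness is at most $b$;
2. each cell it covers is covered by at most $b$ links of its slab, all of roughness at most $b$;
3. at the multiples of $2^{-n_b}$, it is at distance at least $3/b$ from every other link of the slab that covers one of these cells.

We call $X$, or $X'$, regular if all links of its selected strands are $b$-regular. **The move is rejected unless both $X$ and $X'$ are regular.** This condition is symmetric in $X$ and $X'$.

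Suppose it holds. By Lemma 2(a) and (4.1), a moving particle stays at distance at least $1/b$ from all others, and at most $b$ particles are within its range. Thus
$$
|W(t)|\le U:=4b\sup_{x\ge1/b}|v(x)|.\tag{4.3}
$$

### D. The acceptance test

Set $\kappa=2U+\Theta b^2U^2$. Draw candidate times in the window of the move from a Poisson process of rate $\kappa$. Keep each candidate $t$ with probability $\frac12[1+W(t)/\kappa]$. Accept the move with probability
$$
\min\left[1,\;R\prod_{\text{kept }t}\frac{\kappa-W(t)}{\kappa+W(t)}\right].\tag{4.4}
$$

Each of these decisions compares a uniform random number with a threshold. We enclose the threshold using the polygons of level $n$ and Lemma 2(a). We increase $n$ until the random number falls outside the enclosure. The decision is then exactly the one that the infinite trees would give.

A ghost is generated the first time it is read and is stored until its link is replaced. This does not change the law of the chain. Indeed, the rule of Sec. III B makes each tree a function of independent uniform numbers attached to its nodes. It makes no difference whether these are drawn in advance or on first use.

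## V. Results

Let $a(X,X')$ be the overall probability of accepting $X'$. We count real arithmetic, elementary functions, integer parts, uniform random numbers and memory accesses as unit cost operations. "In equilibrium" means that $X$ has law $\pi$ and $X'$ is proposed from $X$.

**Theorem 1.** Let $d=2$ or $3$, $N\ge2$, $L\ge2$, $2\le s\le M$ and $b_0\ge2$.

(i) *Exactness.* The chain is reversible and ergodic for $\pi$. From any initial law with a density relative to $\pi_0$, the time average of every $\pi$-integrable observable converges almost surely to its exact value.

(ii) *Cost.* The expected cost of a move is at most $Cb_0^C$. For the shifted potential this holds from every configuration. For the truncated potential it holds in equilibrium, and each move of a run started as in (i) terminates almost surely.

(iii) *Acceptance.* We have $a\le a_\infty$, and in equilibrium
$$
\mathbb E\,a_\infty\ge c,\qquad \mathbb E\,(a_\infty-a)\le Cb_0^{-1/(d+4)}.\tag{5.1}
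$$

The constants do not depend on $N$, $M$ or $b_0$.

Part (iii) shows that the cost is not kept low by rejecting most moves. For any $\eta>0$, a fraction $1-\eta$ of the ideal acceptance ratio is reached at a cost polynomial in $1/\eta$. The bias is zero for every $b_0$.

### A. Exactness

Fix $b$ and a regular pair $X,X'$. The kept times form a Poisson process $\Pi$ of intensity $\nu=(\kappa+W)/2$. For the reverse move they form a process $\Pi'$ of intensity $\nu'=(\kappa-W)/2$. The likelihood ratio is
$$
\frac{d\Pi'}{d\Pi}=e^{\int W dt}\prod_{\text{kept }t}\frac{\kappa-W(t)}{\kappa+W(t)} .
$$
The average of (4.4) is therefore
$$
a_b(X,X')=\int\min(d\Pi,\,r\,d\Pi')=r\,a_b(X',X).\tag{5.2}
$$
For other pairs, $a_b$ vanishes in both directions. Together with (4.2), this proves detailed balance for each $b$, and hence for their mixture.

The total variation distance between $\Pi$ and $\Pi'$ obeys the Hellinger bound
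$$
\|\Pi-\Pi'\|_{\rm TV}^2\le1-e^{-\int(\sqrt\nu-\sqrt{\nu'})^2dt}\le\frac1\kappa\int W^2dt\le\frac1{b^2}.
$$
It follows from (5.2) that, for regular pairs,
$$
(1-1/b)\,a_\infty\le a_b\le a_\infty.\tag{5.3}
$$

Almost every pair $X,X'$ has finite roughnesses and a positive minimum separation. It is therefore regular for all large $b$, so $a>0$ almost everywhere. Consequently a bounded invariant function $f$ satisfies $f(X)=f(X')$ for almost every proposal.

At fixed permutations, $\pi_0$ is equivalent to a product measure on the beads, the integer parts of the displacements and the ghost trees. A one strand proposal redraws a block of these coordinates from an equivalent law. Every coordinate belongs to some block, because $s\ge2$. Hence $f$ depends only on the permutations.

Any two strands start in the same cell with positive probability, and their swap multiplies $P_{k+s-1}$ by the corresponding transposition. Since transpositions generate all permutations, $f$ is constant. Birkhoff's theorem now proves (i). ∎

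### B. The budget is rarely exceeded

**Lemma 3.** For a given slab let
$$
\Gamma=\sum_{\rm links}(A+K^2)+\int_{\rm slab}V_+\,dt .
$$
Then $\mathbb E_\pi e^{\theta\Gamma}\le e^{CN}$. In particular $\mathbb E_\pi\Gamma\le CN$.

*Proof.* Insert $e^{\theta\Gamma}$ in (3.6). By (2.2) and $\theta\le1/2$, the weight of this slab is at most
$$
e^{CN}\prod_{\rm links} g_\tau(D)\,e^{\theta(A+K^2)}.
$$
After integration over the ghosts, this is a tensor product of identical one particle convolution kernels. Each has bounded $L^1$ norm by Lemma 2(c). The operator of the slab thus has norm at most $e^{CN}$, and it commutes with permutations.

The other slabs give the positive operator $e^{-(\beta-\tau)\hat H}$, whose kernel is nonnegative. Hence
$$
\mathbb E_\pi e^{\theta\Gamma}\le e^{CN}Z(\beta-\tau)/Z(\beta).
$$
Apply (2.3), and then Jensen's inequality. ∎

**Lemma 4.** In equilibrium, for each fixed $b$, the probability that $X$ is not regular is at most $Cb^{-1/(d+4)}$.

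*Proof.* We may assume that $b$ is large. We first bound the number of irregular links in a slab, in terms of $\Gamma\ge N$.

At most $\Gamma/b$ links violate condition 1.

Call a cell *crowded* if it is covered by more than $b$ links, or by a link with $A>b$. The number $B$ of crowded cells satisfies
$$
B\le\frac Cb\sum K+C\Big(\sum K^2\Big)^{1/2}\big(\#\{A>b\}\big)^{1/2}\le C\,\Gamma b^{-1/2}.
$$
Let $h\ge1$. At most $\Gamma/h$ links have $A>h$. Any other link has diameter at most $C\sqrt h$. If it covers a crowded cell, it therefore stays inside a fixed set of at most $Ch^{d/2}B$ cells.

Choose a time at which $V_+$ does not exceed its average over the slab. At that time $\sum_cn_c^2\le C\Gamma$, by (2.2). By Cauchy–Schwarz, the number of particles in that set of cells is at most $(Ch^{d/2}B\,\Gamma)^{1/2}$. So the number of links violating condition 2 is at most
$$
\Gamma/h+Ch^{d/4}b^{-1/4}\Gamma\le C\,\Gamma b^{-1/(d+4)},
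$$
where we chose $h=b^{1/(d+4)}$.

A link that satisfies conditions 1 and 2 but violates 3 comes within $3/b$ of another link, and both have roughness at most $b$. By Lemma 2(b), this pair contributes at least $cb^6$ to $\Gamma$. There are at most $C\Gamma b^{-6}$ such links.

It remains to account for the selection. Given $X$ and $k$,
$$
\text{each strand is selected with probability at most }(1+3^d)/N.\tag{5.4}
$$
Indeed, its starting bead is $\alpha$ with probability $1/N$. Now consider one of the at most $3^d$ cells equal to or touching the cell of this bead, and let it contain $n_c>0$ beads. It contains $\alpha$ with probability $n_c/N$, and the given bead is then drawn as partner with probability at most $1/n_c$.

Summing over the $s$ slabs and using Lemma 3 proves the claim. ∎

### C. Acceptance

By (4.2), the measure $a_\infty\,\pi(dX)\mathcal T(X,dX')$ is symmetric in $X$ and $X'$. Under it, $X'$ is irregular with the same weight as $X$. Thus (5.3) and Lemma 4 give
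$$
\mathbb E(a_\infty-a_b)\le\frac1b+2\,\mathbb P(X\text{ is not regular})\le Cb^{-1/(d+4)}.
$$
Averaging over $b\ge b_0$ gives the second bound in (5.1).

For the first bound, use Lemma 4 to fix a constant $b$ such that, with probability at least $1/4$, the move has one strand and $X$ is regular. On this event $|\Delta|\le C$, so $p(w)\ge c$. By Lemma 2(a), the old strand minus its chord lies in a fixed compact set of continuous functions.

The Brownian bridge gives positive probability to every uniform ball about such a function. By compactness, this probability is bounded below for balls of radius $1/2b$. Hence, with probability at least $c$, we have $w'=w$ and the new strand stays within $1/2b$ of the old one.

In that case $R=1$. By (4.1), the new position is always in a cell covered by the old link. At most $b$ particles are then within its range, each at distance at least $1/2b$. So $W\le C$ and $a_\infty\ge c$. This proves (iii). ∎

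### D. Cost

Write $\mathrm{poly}(b)$ for a quantity bounded by $Cb^C$. The proposal costs $C$.

Check conditions 1–3 in that order, first for $X$ and then for $X'$, stopping at the first failure. Condition 1 bounds the sizes of the covers. In condition 2 the length of a list is read before its entries. Condition 3 then involves $\mathrm{poly}(b)$ links at $\mathrm{poly}(b)$ times. These checks cost $\mathrm{poly}(b)$ for every $X$, including the updating or restoring of the lists.

*Shifted potential.* For a regular pair we may replace $v(x)$ by $v(\max(x,1/b))$, which has Lipschitz constant at most $Cb^{13}$. The polygons of level $n$ then give $W(t)$ with a known error $\mathrm{poly}(b)2^{-n/4}$, at cost $n\,\mathrm{poly}(b)$. We clip these approximations to $[-U,U]$.

The decision to keep a candidate is unresolved at level $n$ with probability at most $\mathrm{poly}(b)2^{-n/4}$. For (4.4), compare logarithms. The logarithm of a uniform number has density at most one, and $|W|\le\kappa/2$. With $J$ kept times, this decision is therefore unresolved with probability at most $J\,\mathrm{poly}(b)2^{-n/4}$.

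The number of candidates is Poisson with mean $\kappa\Theta=\mathrm{poly}(b)$. Summing over $n$ gives an expected cost $\mathrm{poly}(b)$. Averaging over the budget gives $Cb_0^C$.

*Truncated potential.* We must also decide on which side of the jump each pair distance lies. Let $\eta(t)$ be the smallest gap $\big||q_i-q_j|-1\big|$, capped at $1/2$, over pairs containing a moving particle in $X$ or $X'$. The sides are known at level $C[\ln b+\ln(1/\eta(t))]$, and the previous argument applies from there on.

Measure $t$ from the start of the window, and put $\sigma_t^2=t(\Theta-t)/m\Theta$. We claim that in equilibrium, for $0<x\le1/2$,
$$
\mathbb P\big(X,X'\text{ regular},\ \eta(t)<x\big)\le Cb\,(1+\sigma_t^{-d})\sqrt x.\tag{5.5}
$$

Fix all particles but one. Call a position *critical* if at most $3^db$ of the fixed particles are within distance 2 of it, and one of them is at a distance in $(1-x,1+x)$. In a regular configuration, a moving particle has at most $3^db$ others within distance 2. This follows by applying (4.1) to the midpoint of each such pair. So the event in (5.5) puts a moving particle at a critical position.

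In a cube of diameter $1/2$, the critical positions lie in at most $3^db$ spherical shells of thickness $2x$. They therefore fill a volume at most $Cbx$ of each cell.

In $X'$, given the windings and the other particles, a moving particle is Gaussian with variance $\sigma_t^2$. It is critical with probability at most $Cbx(1+\sigma_t^{-d})$.

In $X$, apply the Sobolev embedding $H^1\subset L^4$ in each cell to the coordinate of one particle. The expected number of critical particles is then at most $C\sqrt{bx}\,(N+\langle\hat T\rangle)$. Equations (2.3) and (5.4) now give (5.5).

By (5.5), on the regular event the second moment of $\ln(1/\eta(t))$ is at most $C[1+\ln b+|\ln\sigma_t|]^2$. This is integrable in $t$, so the expected cost is again $\mathrm{poly}(b)$.

Finally, a run started as in (i) has a density relative to $\pi$ at every step. Its moves therefore terminate almost surely. This proves (ii). ∎

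### E. Energies

The beads and the link displacements are stored exactly. The potential energy, the pair distribution and the winding number are thus measured as in Ref. [3], with no time step error. For the kinetic energy we use a random series estimator of the type studied in Ref. [20], and justify it for the singular potential.

**Proposition 2.** We have $\mathcal E_P=\mathbb E_\pi V(X,k\tau)$ for any $k$. For the shifted potential,
$$
\mathcal E_K=\mathbb E_\pi\left[\frac{dN}{2\tau}-\frac m{2\tau^2}\sum_\alpha|D_\alpha|^2+\frac12\int_0^1\sum_\alpha y_\alpha(u)\cdot\nabla_\alpha V\,du\right],\tag{5.6}
$$
where the sums run over the links of any one slab. Both estimators have finite variance.

*Proof.* The first formula follows from (3.6). Let $\delta$ be the minimum separation in the slab. Lemma 2(b) gives $\delta^{-8}\le C\Gamma^3$, so $1/\delta$ has all moments by Lemma 3. This proves that the variances are finite.

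For $z\in[1/2,2]$, let $Z_z$ be the partition function of $z^2\hat T+V$. It is given by (3.6) with $g_\tau$ replaced by $g_{z^2\tau}$ and every $y$ replaced by $zy$. Let $S_z$ and $\delta_z$ be the resulting action and minimum separation, and let $A$ be the largest roughness.

Lemma 2 holds for these paths with modified constants. Together with (2.2), it gives, wherever $\delta_z>0$,
$$
|\partial_ze^{-S_z}|\le C'\sqrt A\,\delta_z^{-13}\exp(-c\,\delta_z^{-8}A^{-2}),
$$
where $C'$ may depend on $N$ and $M$. The right side is bounded by a polynomial in $A$. Also, $e^{-S_z}$ tends to zero with $\delta_z$. So $e^{-S_z}$ is Lipschitz in $z$, with a constant polynomial in $A$.

Almost surely, the pair distances equal 1 only on a null set of times. We may therefore differentiate under the integral at $z=1$:
$$
\partial_z\ln Z_z\big|_{z=1}=M\,\mathbb E_\pi\left[-dN+\gamma^{-2}\sum_\alpha|D_\alpha|^2-\tau\int_0^1\sum_\alpha y_\alpha\cdot\nabla_\alpha V\,du\right].
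$$
The Peierls–Bogoliubov inequality states that $\ln Z_z\ge\ln Z_1-\beta(z^2-1)\langle\hat T\rangle$. Equality holds at $z=1$, so the derivative is $-2\beta\langle\hat T\rangle$. This gives (5.6). ∎

The integral in (5.6) may be replaced by its integrand at a uniformly random $u$. That value can be computed to any prescribed precision by reading further ghosts. No fitted factor $\mu$ appears.

## VI. Conclusions

The coherent state path integral of Refs. [1,2] equals the primitive one with mass $m(1+\varphi/2)$. A tree of zero momentum coherent states instead represents the density matrix exactly, with positive weights.

On this representation we built a bridge and swap move for Lennard-Jones bosons that has no time step error. Its expected cost is bounded uniformly in the system size and down to zero temperature, and its acceptance ratio is as close as desired to the ideal one. The number of timeslices affects only the efficiency.

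The result has three limitations:

- It bounds the cost and the acceptance of a move, not the mixing time.
- The estimator (5.6) is proved for the shifted potential only, since the jump of the truncated one adds a surface term.
- The constants are far from optimal, and we make no claim about running times in practice.

For an implementation, (5.2) remains valid with any computable $\kappa\ge2\sup|W|$ that is symmetric in $X$ and $X'$. The crude bound (4.3) can therefore be replaced by a sharper one without losing exactness.
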